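\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The class size threshold for full rainbow matchings\\ in hypergraphs with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an edge-colored $r$-uniform hypergraph with maximum degree $\Delta$. Color classes of size $r\Delta$ force a full rainbow matching (Aharoni, Berger, and Meshulam), while size $(1+o(1))\Delta$ is enough if all codegrees and the degrees of all color classes are $o(\Delta)$ (Delcourt and Postle). We determine the whole transition between these two results for hypergraphs with codegrees $o(\Delta)$, which include simple graphs and linear hypergraphs. First, we prove that classes of size $(1+o(1))\Delta$ suffice unless some edge is blocked by a bounded number of classes through a failure of Hall's condition. Second, we deduce that if every class has maximum degree at most $\beta\Delta$, then the optimal class size is asymptotic to $\Delta \cdot \max_{s \ge 1} (s+r-1)\min\{\beta, 1/s\}$. Finally, we show that above this threshold almost all edges can be partitioned into full rainbow matchings. The number of color classes is unrestricted throughout.
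\end{abstract}

\section{Introduction}

An \textit{$r$-graph} is a hypergraph whose edges all have $r$ vertices, with parallel edges allowed. The \textit{degree} of a vertex and the \textit{codegree} of a pair of distinct vertices count the edges that contain them. A hypergraph is \textit{linear} if all codegrees are at most one. An \textit{edge-coloring} is an arbitrary partition of the edges into \textit{color classes} $E_1, \ldots, E_n$, and a \textit{full rainbow matching} is a choice of pairwise disjoint edges, one from each class. The \textit{class degree} of an edge-coloring is the largest number of edges of a single class that pass through one vertex. Thus an edge-coloring is proper when its class degree is one.

Full rainbow matchings generalize both transversals of Latin squares and list edge-colorings. A basic problem is to find how large the classes must be, in terms of the maximum degree alone, to guarantee that such a matching exists. Following Hall-type theorems of Haxell \cite{Ha1} and of Aharoni and Haxell \cite{AhHa}, Aharoni, Berger, and Meshulam \cite{AhBeMe} proved a spectral theorem that has the following consequence (see \cite{Wd} for the deduction).

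\begin{thm}[Aharoni, Berger, Meshulam] \label{abm}
An edge-colored $r$-graph with maximum degree $\Delta$ has a full rainbow matching if every class has at least $r\Delta$ edges.
\end{thm}

Wdowinski \cite{Wd} showed that $r\Delta$ cannot be lowered. Extending a construction of Gao, Ramadurai, Wanless, and Wormald \cite{GaRaWaWo} for graphs, he also showed that classes of size $r(\Delta-1)$ are insufficient even in linear $r$-graphs. Further degree conditions have recently been derived from the topological Hall theorem by Aharoni, Berger, and Jo\'o \cite{AhBeJo}.

In the examples of \cite{Wd}, the class degree is proportional to $\Delta$. When it is much smaller, the factor $r$ disappears. This was proved by Delcourt and Postle \cite{DePo}; see Chakraborti and Loh \cite{ChLo} for the case of simple graphs.

\begin{thm}[Delcourt, Postle] \label{dp}
For all $r \ge 2$ and $\eps > 0$ there exists $\mu > 0$ such that the following holds. An edge-colored $r$-graph with maximum degree at most $D$, and with maximum codegree and class degree at most $\mu D$, has a full rainbow matching if every class has at least $(1+\eps)D$ edges.
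\end{thm}

Theorem \ref{abm} is proved topologically and Theorem \ref{dp} by the semi-random method. As far as we know, no sharp bound was known in the range between them, even for simple graphs. Our first main result gives the answer for every class degree. For $0 < \beta \le 1$, define
\begin{align*}
	\theta_r(\beta) = \max_{s \in \{1, 2, \ldots\}} \; (s+r-1)\min\{\beta, 1/s\}.
\end{align*}

\begin{thm} \label{threshold}
For all $r \ge 2$ and $0 < \eps < 1$ there exists $\mu > 0$ such that the following statements hold for every $0 < \beta \le 1$.
\begin{enumerate}
	\item[(1)] Let $G$ be an edge-colored $r$-graph with maximum degree at most $\Delta$, maximum codegree at most $\mu\Delta$, and class degree at most $\beta\Delta$. If every class has at least $k$ edges, where $k$ is an integer with $k \ge (\theta_r(\beta)+\eps)\Delta$, then $G$ has a full rainbow matching. In fact, it has at least $(1-\eps)k$ pairwise edge-disjoint ones.
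	\item[(2)] For every large $\Delta$, there is an edge-colored linear $r$-graph with maximum degree at most $\Delta$, class degree at most $\beta\Delta$, and all classes of size at least $\theta_r(\beta)\Delta - O_{r,\beta}(1)$, that has no full rainbow matching.
\end{enumerate}
\end{thm}

The function $\theta_r$ is piecewise linear, and $1 < \theta_r(\beta) \le 1 + (r-1)\beta$, with equality exactly when $1/\beta$ is an integer. So with class degree $b$ and small codegrees, classes of size $(1+o(1))\Delta + (r-1)b$ always suffice. For simple graphs, the threshold is asymptotically $2b$ when $3\Delta/4 \le b \le \Delta$, and it stays at $3\Delta/2$ throughout the range $\Delta/2 \le b \le 3\Delta/4$.

The packing statement in Theorem \ref{threshold} is already of interest for $\beta = 1$, where the coloring is unrestricted. It says that in a linear $r$-graph, asymptotically the same class size $r\Delta$ that forces one full rainbow matching forces an almost perfect decomposition into them. For comparison, results on strong colorings \cite{AhBeZi, Ha2}, applied to the line graph, need classes of size about $2r\Delta$ for a fractional decomposition and about $11r\Delta/4$ for an exact one.

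We derive Theorem \ref{threshold} from a structural result. Suppose that all classes have size $k$. We call an edge $e$ \textit{$\eps$-blocked} if there are $s \ge 1$ classes, none containing $e$, and a set $Y$ of at most $s-1$ vertices, such that each of these classes has fewer than $\eps k$ edges disjoint from $Y \cup e$. If we ignore those few edges, then $e$ lies in no full rainbow matching, since the $s$ classes would need $s$ distinct vertices of $Y$. Our second main result is that this is the only obstruction.

\begin{thm} \label{main}
For all $r \ge 2$ and $0 < \eps < 1$ there exists $\mu > 0$ such that the following holds. Let $G$ be an edge-colored $r$-graph with all classes of size $k$, maximum degree at most $(1-\eps)k$, and maximum codegree at most $\mu k$. If no edge is $\eps$-blocked, then $G$ has at least $(1-\eps)k$ pairwise edge-disjoint full rainbow matchings.
\end{thm}

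The obstruction is local. If the maximum degree is at most $(1-2\eps)k$, then counting edges shows that $s+r-1 < r/\eps$ in the definition of an $\eps$-blocked edge. In particular, the class degree hypothesis of Theorem \ref{dp} can be replaced by the much weaker one that no class is almost covered by a bounded number of vertices. The codegree hypothesis cannot be dropped from either of our theorems, since there are properly edge-colored multigraphs with classes of size about $3\Delta/2$ and no full rainbow matching \cite{Wd}. Our results are asymptotic, and we do not obtain an exact decomposition.

To prove Theorem \ref{main}, we split each class into sunflowers. We first give each class one sunflower, with all centers distinct, and we then use Theorem \ref{dp} to choose the petals. The idea of treating pairs of large codegree by a separate random matching goes back to Kahn and Kayll \cite{KaKa}. Closest to our setting, Chakraborti, Christoph, Hunter, Montgomery, and Petrov \cite{ChChHuMoPe} cut alternating paths to produce random matchings with little dependence. Those matchings may miss some vertices. Ours must cover every class, and it must still be local enough for the Lov\'asz Local Lemma, because $n$ is unbounded. We achieve this with a rounding method that moves weight along cycles with slowly varying amplitude.

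The paper is organized as follows. Section \ref{section-rounding} presents the rounding method. Section \ref{section-main} proves Theorem \ref{main}, and Section \ref{section-threshold} proves Theorem \ref{threshold}. Section \ref{section-questions} lists some questions.

\section{The rounding method} \label{section-rounding}

In this section, $H$ is a finite bipartite multigraph, and we call the nodes on its two sides \textit{classes} and \textit{centers}. An \textit{assignment} is a function $x : E(H) \to [0,1]$ whose values sum to $1$ at every class. The \textit{load} $x(v)$ of a center $v$ is the sum of $x$ over the edges at $v$. For $a : E(H) \to \mathbb{R}$, we write $\langle a, x \rangle = \sum_f a(f)x(f)$, and $a(B) = \sum_{f \in B} a(f)$ for $B \subseteq E(H)$.

\subsection{Tools}

We use the following form of the Beck--Fiala theorem \cite{BeFi}.

\begin{lem} \label{beck-fiala}
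Suppose that every column of a real matrix has $\ell_1$-norm at most $t/2$, and let $\lambda \in [0,1]$. Then there is a set of columns whose sum differs from $\lambda$ times the sum of all columns by at most $t$ in every coordinate.
\end{lem}

An \textit{even subgraph} is one in which all degrees are even. Jaeger's $8$-flow theorem \cite{Ja} states that every bridgeless multigraph is the union of three even subgraphs. All of our random choices are controlled by the next standard lemma.

\begin{lem} \label{concentration}
Fix $C, \delta > 0$ and let $\ell$ be sufficiently large. Consider finitely many functions of finitely many independent random variables. Suppose that each function depends on at most $C\ell$ variables, each variable affects at most $C\ell$ functions, and changing one variable changes any function by at most $C/\ell$. Then with positive probability, every function is within $\delta$ of its expectation.
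\end{lem}

\begin{proof}
By McDiarmid's inequality, a given function deviates by more than $\delta$ with probability at most $2\exp(-2\delta^2\ell/C^3)$. It shares variables with at most $C^2\ell^2$ others, so the Lov\'asz Local Lemma applies.
\end{proof}

\subsection{Moving an assignment to a forest}

Shifting weight around cycles turns any assignment into one with the same loads whose support is a forest \cite{LeShTa}. We need to do this while nearly preserving a large family of linear functions. A single long cycle may affect arbitrarily many of these functions, so we let the amount shifted vary slowly along the cycle.

\begin{lem} \label{forest}
Fix $K, C \ge 1$ and $0 < \delta < 1$, and let $\ell$ be sufficiently large. Suppose that $H$ has maximum degree at most $K$. Let $\mathcal{A}$ be a finite family of functions $a : E(H) \to [0, C/\ell]$, such that each function is nonzero on at most $C\ell$ edges, and at most $C\ell$ functions are nonzero on any one edge. Then for every assignment $x$ there is an assignment $x'$, whose support is a forest contained in the support of $x$, such that
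\begin{align*}
	|x'(v) - x(v)| \le \delta \text{ for every center } v, \qquad |\langle a, x' \rangle - \langle a, x \rangle| \le \delta \text{ for every } a \in \mathcal{A}.
\end{align*}
\end{lem}

\begin{proof}
Note that $a(E(H)) \le C^2$ for all $a \in \mathcal{A}$. Choose $g > 0$ and then integers $T$ and $L$ such that
\begin{align*}
	3gK(K + C^2) \le \frac{\delta}{3}, \qquad \frac{2(C^2+1)}{Tg^2} \le \frac{\delta}{3}, \qquad \frac{3KgT}{L} \le \frac{\delta}{3}.
\end{align*}
We modify the assignment in $T$ rounds. Call an edge \textit{live} if its current value is at least $3g$. Only live edges will be changed, so the set of live edges never grows.

Consider one round, starting from an assignment $y$. Let $B$ be the set of edges lying on a cycle of live edges. By Jaeger's theorem, $B$ is the union of three even subgraphs. Decompose each of them into edge-disjoint cycles, and orient these cycles. Take one such cycle, with classes $i_1, \ldots, i_w$ in cyclic order. If $w < 2L$, let $\phi_1 = \cdots = \phi_w$ be a single uniformly random sign. Otherwise, select positions around the cycle with consecutive gaps between $L$ and $2L$, let $\phi_j$ be a uniformly random sign at each selected position, and interpolate linearly in between. All signs, over all cycles, are independent. In both cases, reading indices cyclically,
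\begin{align*}
	|\phi_j| \le 1, \qquad \E \phi_j = 0, \qquad \E \phi_j^2 \ge \tfrac{1}{2}, \qquad |\phi_j - \phi_{j+1}| \le 2/L.
\end{align*}
Add $g\phi_j$ to the edge of the cycle that leaves $i_j$, and subtract $g\phi_j$ from the edge that enters $i_j$. Doing this for all of the cycles gives a function $y'$.

The sum at each class is unchanged, and each live edge changes by at most $3g$. Hence $y'$ is an assignment. A center lies on at most $3K/2$ of the cycles, so its load changes by at most $3Kg/L$. Moreover, $\E y'(f) = y(f)$ for all $f$, and $\E y'(f)^2 \ge y(f)^2 + g^2/2$ for $f \in B$. Each edge depends on at most six signs, and each sign affects at most $8L$ edges. By Lemma \ref{concentration}, we can therefore fix the signs so that, for every $a \in \mathcal{A}$,
\begin{align*}
	|\langle a, y' \rangle - \langle a, y \rangle| \le \frac{\delta}{3T}, \qquad \sum_f a(f)y'(f)^2 \ge \sum_f a(f)y(f)^2 + \frac{g^2}{2}a(B) - \frac{\delta}{3T}.
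\end{align*}

Over all $T$ rounds, every load and every $\langle a, \cdot \rangle$ changes by at most $\delta/3$. Let $B^*$ be the set of edges lying on a cycle of live edges after the last round. It is contained in the set $B$ of every round. Since $\sum_f a(f)y(f)^2$ always lies in $[0, C^2]$, we get $Tg^2a(B^*)/2 \le C^2+1$. Thus $a(B^*) \le \delta/3$ for every $a \in \mathcal{A}$.

Now fix the current set of live edges. As long as it contains a cycle of edges with positive values, shift weight alternately around this cycle until some value becomes zero. This preserves all loads and changes only edges of $B^*$, so each $\langle a, \cdot \rangle$ changes by at most $\delta/3$. At the end, the live edges with positive values form a forest $F$. Each class has weight at most $3gK < 1$ outside $F$, and we move this weight to one of its edges in $F$. This last step changes each value by at most $3gK$, and hence changes each load and each $\langle a, \cdot \rangle$ by at most $\delta/3$.
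\end{proof}

\subsection{Rounding on a forest}

On a forest, there is a natural way to round an assignment exactly. Spare capacity at the centers makes this rounding local.

\begin{lem} \label{local-rounding}
Let $x$ be an assignment whose support is a forest and whose loads are at most $1-\gamma$, where $\gamma > 0$. Let $R \ge 2$ be even. Then there are independent random variables, one for each node of $H$, which determine a matching $M$ in the support of $x$ that covers all classes, and events $A_f$ for $f \in E(H)$, such that:
\begin{itemize}
	\item[(a)] if $f \in M$, then $A_f$ occurs;
	\item[(b)] $\Prob(A_f) \le x(f) + (1-\gamma)^{R/2}$;
	\item[(c)] $A_f$ is determined by the variables at nodes within distance $R$ of both ends of $f$.
\end{itemize}
\end{lem}

\begin{proof}
For $f$ outside the support, let $A_f$ be the empty event. Root each tree of the support at a class. For a node $w$, let $y_w$ be the value of its parent edge, with $y_w = 0$ at a root. Independently, each node $w$ picks at most one of its child edges, picking $f$ with probability $x(f)/(1-y_w)$. A class always picks an edge, while a center picks nothing with probability at least $\gamma$. Working down from the roots, put an edge in $M$ if it is picked by its upper end and the parent edge of that end is not in $M$. Then $M$ is a matching that covers every class, and by induction on the depth, $\Prob(f \in M) = x(f)$.

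Consider the first $R$ nodes on the path from the upper end of $f$ to the root, or all of them if there are fewer. Call $f$ \textit{settled} if these nodes include the root or a center that picks nothing. In that case their picks determine whether $f \in M$. If they do not include the root, then $R/2$ of them are centers. So $f$ is unsettled with probability at most $(1-\gamma)^{R/2}$. Let $A_f$ be the event that $f$ is unsettled or belongs to $M$.
\end{proof}

\section{Hypergraphs with no blocked edges} \label{section-main}

Most of this section is spent finding a single full rainbow matching.

\begin{prop} \label{single}
For all $r \ge 2$ and $0 < \eps < 1/2$ there exists $\mu > 0$ such that the following holds. Let $G$ be an edge-colored $r$-graph with all classes of size $k$, maximum degree at most $(1-2\eps)k$, and maximum codegree at most $\mu k$. If no edge is $2\eps$-blocked, then $G$ has a full rainbow matching.
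\end{prop}

Until Section \ref{section-packing}, we fix $r$ and $\eps$, and we put
\begin{align*}
	t = 2(r+1)^2, \quad K = \left\lceil \frac{10rt}{\eps^2} \right\rceil, \quad \rho = \left\lceil \frac{32r}{\eps} \right\rceil, \quad \delta = \frac{\eps}{100(K+r)}, \quad \tau = \frac{\delta}{K^{\rho+2}}, \quad q = \tau^r(1-\tau)^{rK^{2\rho+1}}.
\end{align*}
We choose an even integer $R \ge 3\rho+1$ with $(1-\eps/4)^{R/2} \le \delta q/K$. Finally, we let $\ell$ be a sufficiently large integer and set $\mu = \ell^{-3}$. Asymptotic notation refers to $\ell \to \infty$ with all other constants fixed. Let $G$ be as in Proposition \ref{single}. Since some pair has codegree at least one, we have $k \ge \ell^3$.

\subsection{Splitting the classes into sunflowers}

A \textit{cell} is a set of $\ell$ edges of one class that either pairwise intersect in the same single vertex or are pairwise disjoint. In the first case, that vertex is the \textit{center} of the cell. In the second case, we create a new vertex to serve as the center of this cell only. The \textit{petals} of a cell are its edges with the center removed, so they are pairwise disjoint.

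A family of cells defines a bipartite multigraph $H$, in which each cell is an edge joining its class to its center. Vertices of $G$ that are not centers are regarded as isolated nodes of $H$. We write $N(I)$ for the neighborhood in $H$ of a set $I$ of classes. For a vertex $v$, let $c(v)$ be the number of cells with center $v$ divided by $K$, and let $p(v)$ be the number of petals containing $v$ divided by $K\ell$.

\begin{lem} \label{cells}
We can choose $K$ edge-disjoint cells in each class so that:
\begin{itemize}
	\item[(S1)] $c(v) + p(v) \le 1-\eps$ for every vertex $v$;
	\item[(S2)] any two vertices lie together in at most $t+1$ petals;
	\item[(S3)] $|N(I) \setminus P| \ge |I|$ for every petal $P$ and every set $I$ of classes that does not contain the class of $P$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d_i(v)$ be the number of edges of class $i$ that contain $v$. Apply Lemma \ref{beck-fiala} with $\lambda = \ell^3/k$ to the edges of $G$, with one row for each class, each vertex, each pair of vertices, and each pair consisting of a class and a vertex. In the resulting subhypergraph, the classes have size at least $\ell^3 - t$, the degrees are at most $(1-2\eps)\ell^3 + t$, and the codegrees are at most $t+1$. Also, class $i$ has at most $\ell^3 d_i(v)/k + t$ edges through $v$. We work in this subhypergraph, which gives (S2).

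Any $r^2(t+1)\ell^2$ edges of one class contain a cell. Indeed, if some vertex lies in at least $r(t+1)\ell$ of them, then we can greedily choose $\ell$ that meet only in this vertex. Otherwise we can greedily choose $\ell$ disjoint ones. So each class contains $\ell^2 - O(\ell)$ edge-disjoint cells.

Apply Lemma \ref{beck-fiala} to these cells with $\lambda = (K+2t)/\ell^2$. We use one row for each class, one row for each pair consisting of a class and a center, and one row for each vertex $v$ of $G$. In the row of $v$, the entry of a cell is the fraction of its edges that contain $v$. Every class receives at least $K$ cells, and we keep exactly $K$. For a vertex $v$ of $G$,
\begin{align*}
	K(c(v) + p(v)) \le (K+2t)(1-2\eps) + t + o(1) \le (1-\eps)K.
\end{align*}
A new center has $c(v) = 1/K$ and $p(v) = 0$, so (S1) holds. In addition, class $i$ keeps at most $(K+2t)d_i(v)/k + t + o(1)$ cells centered at any vertex $v$ of $G$.

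Suppose that (S3) fails for $I$ and a petal $P$, which comes from the edge $e$. Then $|N(I)| \le |I|+r-1$. By (S1) we have $|I| \le (1-\eps)|N(I)|$, and so $|N(I)| \le r/\eps$. Let $X = N(I) \cap V(G)$ and $Y = X \setminus P$. Then $|Y| \le |I|-1$ and $X \subseteq Y \cup e$. Since $e$ is not $2\eps$-blocked, some class $i \in I$ has at most $(1-2\eps)k$ edges meeting $X$. The codegree bound in $G$ gives $\sum_{v \in X} d_i(v) \le (1-2\eps+\mu|X|^2)k$. All $K$ cells of class $i$ have their centers in $N(I)$, so
\begin{align*}
	K \le (K+2t)(1-2\eps) + (t+1)r/\eps + o(1),
\end{align*}
which contradicts the choice of $K$.
\end{proof}

We fix these cells, and from now on all distances are measured in $H$. The multigraph $H$ has maximum degree at most $K$, so at most $K^{j+1}$ nodes lie within distance $j$ of a given node. Call a petal \textit{good} if all of its vertices are at distance more than $2R$ from its class. Each cell has only $O(1)$ petals that are not good.

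\subsection{Keeping a sparse set of centers unused}

A petal can be used only if none of its vertices is the center of a chosen cell. For vertices that are close to each other in $H$, these events may be strongly correlated. We handle such vertices by reserving them in advance, and this is where (S3) is needed.

\begin{lem} \label{protect}
Let $Z$ be a set of centers such that, for every node $w$, the members of $Z$ within distance $\rho$ of $w$ (if there are any) lie in a common good petal. Then there are an assignment $x$ on $H$ and a set $I_0$ of classes such that:
\begin{itemize}
	\item[(a)] $x(f) = 1/K$ for every cell $f$ whose class is at distance more than $\rho$ from $Z$;
	\item[(b)] every vertex of $Z$ has load zero;
	\item[(c)] every class in $I_0$ is within distance $\rho$ of $Z$ and puts all of its weight on one cell, whose center carries no other weight, and all remaining centers have load at most $1-\eps/2$.
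\end{itemize}
\end{lem}

\begin{proof}
Let $I^*$ be the set of classes within distance $\rho$ of $Z$. Write $c(v) = c_{\rm in}(v) + c_{\rm out}(v)$, counting separately the cells of classes inside and outside $I^*$. Define $\kappa(v) = 0$ for $v \in Z$, and $\kappa(v) = 1 - \eps/2 - c_{\rm out}(v)$ otherwise. By (S1), $\kappa(v) \ge c_{\rm in}(v) + \eps/2$ for $v \notin Z$. Hence every $I \subseteq I^*$ satisfies
\begin{align} \label{capacity}
	\kappa(N(I)) \ge |I| + \frac{\eps}{2}|N(I)| - |N(I) \cap Z|.
\end{align}

Choose $I_0 \subseteq I^*$ minimizing $\kappa(N(I_0)) - |I_0|$. Let $I$ be the set of classes in one component of $H[I_0 \cup N(I_0)]$. By minimality, $\kappa(N(I)) \le |I|$, so (\ref{capacity}) gives $|N(I) \cap Z| \ge \eps|N(I)|/2 > 0$. The component has at most $2|N(I)|$ nodes, so some walk of length less than $4|N(I)|$ visits all of them. Cutting this walk into pieces of length at most $\rho$ shows that $|N(I) \cap Z| \le r\lceil 4|N(I)|/\rho \rceil$. If $|N(I)| > \rho/4$, then this bound is at most $8r|N(I)|/\rho \le \eps|N(I)|/4$, which is impossible. Therefore the component has at most $\rho/2$ nodes, and it meets $Z$.

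It follows that every class adjacent to $N(I)$ lies in $I^*$, and that $N(I) \cap Z$ is contained in a good petal $P$. The class of $P$ is at distance more than $2R$ from $N(I) \cap Z$, so it is not in $I$. By (S3) and Hall's theorem, $I$ can be matched into $N(I) \setminus P \subseteq N(I) \setminus Z$. We use these matchings to define $x$ on the classes of $I_0$.

For $I \subseteq I^* \setminus I_0$, the minimality of $I_0$ gives $\kappa(N(I) \setminus N(I_0)) \ge |I|$. By the max-flow min-cut theorem, the classes of $I^* \setminus I_0$ can distribute their weight so that each center $v$ receives at most $\kappa(v)$, and the centers in $N(I_0)$ receive nothing. Finally, give weight $1/K$ to every cell of every class outside $I^*$. No such class is adjacent to $Z \cup N(I_0)$, so (a)--(c) hold.
\end{proof}

\subsection{Proof of Proposition \ref{single}}

For a good petal $P$, let $P^*$ be the set of its vertices that are within distance $2R$ of another vertex of $P$, and let $P^\circ = P \setminus P^*$. Every vertex of $P^*$ is a center. We write $f_P$ for the cell containing $P$. All sums over petals below range over good petals only.

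We apply Lemma \ref{concentration} twice, each time to independent variables indexed by the nodes of $H$. In both applications, the functions are sums of terms of size $O(1/\ell)$, of the following two kinds.
\begin{itemize}
	\item A sum over the petals $P$ of one cell, where the term of $P$ is determined by the variables within distance $R$ of $P$.
	\item A sum over petals $P$ through one vertex $v$, where the term of $P$ is determined by the variables within distance $R$ of $P \setminus \{v\}$ or of the class of $P$.
\end{itemize}
There is at most one sum for each cell and each vertex. Every sum has $O(\ell)$ terms, and every variable affects $O(\ell)$ petals. The petals of a cell are disjoint and (S2) holds, so one variable affects only $O(1)$ terms of any one sum. Thus the hypotheses of Lemma \ref{concentration} are satisfied.

\medskip
\noindent\textit{Step 1: Reserving centers.}
Mark each center independently with probability $\tau$. Let $Z$ consist of the marked centers $v$ such that all marked centers within distance $2\rho$ of $v$ lie in a common good petal. Then $Z$ satisfies the hypothesis of Lemma \ref{protect}. Call a node \textit{exposed} if it is within distance $\rho+1$ of $Z$. A node is exposed with probability at most $\tau K^{\rho+2} = \delta$. Whether a node is exposed, and whether it lies in $Z$, are determined by the marks within distance $R$ of it.

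For a good petal $P$, let $q_P = \Prob(P^* \subseteq Z)$. This event occurs if the marked centers within distance $2\rho$ of $P^*$ are exactly the vertices of $P^*$. Hence $q_P \ge q$. Define
\begin{align*}
	u_P = \frac{\one[P^* \subseteq Z]}{\ell q_P} \cdot \one[\text{no vertex of } P^\circ \text{ is exposed}],
\end{align*}
and for every vertex $v$, define
\begin{align*}
	Y_v = \sum_{P \,:\, v \in P^\circ} \left( \frac{1}{K} + \one[\text{the class of } P \text{ is exposed}] \right) \frac{\one[P^* \subseteq Z]}{\ell q_P}.
\end{align*}
The set $P^*$ is at distance more than $2R$ from $P^\circ$ and from the class of $P$. By independence, $\E u_P \ge (1-r\delta)/\ell$ and $\E Y_v \le p(v) + K\delta$. By Lemma \ref{concentration}, we can fix the marks so that, for every cell $f$ and every vertex $v$,
\begin{align} \label{step-one}
	\sum_{P \,:\, f_P = f} u_P \ge 1 - (r+2)\delta, \qquad Y_v \le p(v) + (K+1)\delta.
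\end{align}
Let $x$ and $I_0$ be given by Lemma \ref{protect}. We call the cells used by the classes of $I_0$ \textit{fixed}. Their centers are exposed and lie outside $Z$. Every unexposed vertex $v$ has load $x(v) = c(v)$.

\medskip
\noindent\textit{Step 2: Passing to a forest.}
For a vertex $v$ and a cell $f$, let $a_v(f) = u_P$ if $f$ has a good petal $P$ with $v \in P^\circ$, and let $a_v(f) = 0$ otherwise. Then $\langle a_v, x \rangle \le Y_v$ by Lemma \ref{protect}(a). Each $a_v$ takes values at most $1/(q\ell)$ and is nonzero on at most $K\ell$ cells. At most $r\ell$ of these functions are nonzero on any one cell. So we may apply Lemma \ref{forest} to $H - I_0$, leaving the fixed cells unchanged. We obtain an assignment $x'$ whose support is a forest contained in the support of $x$, such that for every vertex $v$,
\begin{align} \label{step-two}
	x'(v) \le x(v) + \delta, \qquad \langle a_v, x' \rangle \le p(v) + (K+2)\delta.
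\end{align}

\medskip
\noindent\textit{Step 3: Choosing the cells.}
Apply Lemma \ref{local-rounding} to $x'$ on $H - I_0$, with $\gamma = \eps/4$. Add the fixed cells to the resulting matching $M$. For a cell $f$ of a class in $I_0$, let $A_f$ be the certain event if $f$ is fixed, and the empty event otherwise. Then $M$ consists of one cell from every class, the centers of these cells are distinct and lie outside $Z$, and $\Prob(A_f) \le x'(f) + \delta q/K$ for every cell $f$.

Call a vertex $v$ \textit{free} if $A_f$ does not occur for any cell $f$ with center $v$, and let $\pi_v$ be the probability of this event. A free vertex is not the center of a cell in $M$. If $v$ is unexposed, then (\ref{step-two}) and (S1) give
\begin{align*}
	\pi_v \ge 1 - c(v) - 2\delta \ge p(v) + \eps - 2\delta \ge \eps/2.
\end{align*}
Discard the petals with $u_P = 0$. For each remaining petal $P$ and each unexposed vertex $v$, define
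\begin{align*}
	w_P = u_P \prod_{z \in P^\circ} \frac{\one[z \text{ is free}]}{\pi_z}, \qquad W_v = \frac{1}{\pi_v} \sum_{P \,:\, v \in P^\circ} \one[A_{f_P}] \, u_P \prod_{z \in P^\circ \setminus \{v\}} \frac{\one[z \text{ is free}]}{\pi_z}.
\end{align*}
Note that $w_P = O(1/\ell)$. The vertices of $P^\circ$ and the class of $P$ are pairwise at distance more than $2R$, so the indicators within any one term are independent. Hence $\E w_P = u_P$. Since $\sum_f a_v(f) \le K/q$, we also get
\begin{align*}
	\E W_v \le \frac{\langle a_v, x' \rangle + \delta}{\pi_v} \le \frac{p(v) + (K+3)\delta}{p(v) + \eps - 2\delta} \le 1 - \frac{\eps}{2},
\end{align*}
where the last step uses $p(v) + \eps \le 1$ and $(K+5)\delta \le \eps/2$. By (\ref{step-one}) and Lemma \ref{concentration}, we can fix the random variables so that, for every cell $f$ and every unexposed vertex $v$,
\begin{align} \label{step-three}
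	\sum_{P \,:\, f_P = f} w_P \ge 1 - (r+3)\delta, \qquad W_v \le 1 - \frac{\eps}{2} + \delta.
\end{align}

\medskip
\noindent\textit{Step 4: Choosing the petals.}
Let $\mathcal{P}$ be the family of petals $P$ with $f_P \in M$ and $w_P > 0$. Every vertex of such a petal is free or lies in $Z$, so the petals in $\mathcal{P}$ avoid all centers of cells in $M$.

We bound the total weight of $\mathcal{P}$ at a vertex $v$. Petals with $v \in P^\circ$ occur only if $v$ is unexposed, and then their total weight is at most $W_v$. A petal with $v \in P^*$ contains a second vertex within distance $2R$ of $v$. By (S2) there are $O(1)$ such petals, and their total weight is $o(1)$. By (\ref{step-three}), the total weight at $v$ is therefore at most $1 - \eps/3$.

Replace each $P \in \mathcal{P}$ by $\lfloor \ell^2 w_P \rfloor$ parallel copies, colored by the class of $P$, and pad the copies with new vertices so that they all have size $r$. The resulting $r$-graph has maximum degree at most $D = (1-\eps/3)\ell^2$. By (\ref{step-three}), each class has at least $(1-(r+3)\delta)\ell^2 - \ell \ge (1+\eps/5)D$ edges. By (S2) and the disjointness of the petals in a cell, the codegrees and the class degree are $O(\ell) = o(D)$. Theorem \ref{dp} now gives pairwise disjoint petals in $\mathcal{P}$, one from each class. The edges of $G$ from which they come form a full rainbow matching. \qed

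\subsection{Proof of Theorem \ref{main}} \label{section-packing}

Let $G$ be as in Theorem \ref{main}, with $\mu$ small, so that $k \ge 1/\mu$ is large. Put $m = \lceil (1-\eps)k \rceil$. Take disjoint copies $G_1, \ldots, G_m$ of $G$, each with its own color classes. For every edge $e$ of $G$, add one new vertex $z_e$ to all $m$ copies of $e$. The result is an $(r+1)$-graph $G'$ with maximum degree at most $(1-\eps/2)k$ and maximum codegree at most $\mu k$. A full rainbow matching of $G'$ gives $m$ edge-disjoint full rainbow matchings of $G$. By Proposition \ref{single}, applied with $r+1$ and $\eps/8$, it suffices to show that no edge of $G'$ is $\eps/4$-blocked.

Suppose that an edge $e'$ is $\eps/4$-blocked by $s$ classes and a set $Y$. Counting the edges that meet $Y \cup e'$ gives $s(1-\eps/4) \le (s+r)(1-\eps/2)$, so $s \le 4r/\eps$. Since $|Y| < s$, some copy $G_j$ contains $s_j$ of these classes and fewer than $s_j$ vertices of $Y$. The set $Y \cup e'$ contains at most $s$ of the new vertices, and each of them lies in at most one edge of any class. So each of the $s_j$ classes has fewer than $\eps k/4 + s \le \eps k$ edges disjoint from $(Y \cup e') \cap V(G_j)$.

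If $e'$ comes from $G_j$, then the corresponding edge of $G$ is $\eps$-blocked, contrary to our assumption. Otherwise, fewer than $s_j$ vertices of $G_j$ meet more than $s_j(1-\eps)k$ of its edges, contrary to the bound on the maximum degree. \qed

\section{The class size threshold} \label{section-threshold}

We now prove the two statements of Theorem \ref{threshold}.

\begin{proof}[Proof of Theorem \ref{threshold}, Statement (1)]
Delete edges so that every class has size exactly $k$, and put $\eps' = \eps/(r+1)$. Since $1 \le \theta_r(\beta) \le r$, we have
\begin{align*}
	(1-\eps')k \ge \theta_r(\beta)\Delta \ge \Delta.
\end{align*}
By Theorem \ref{main}, it suffices to show that no edge is $\eps'$-blocked. Suppose that some edge is $\eps'$-blocked by $s$ classes. Then a set of at most $s+r-1$ vertices meets more than $(1-\eps')k$ edges of each of these classes. The bounds on the class degree and the maximum degree give
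\begin{align*}
	(1-\eps')k < (s+r-1)\beta\Delta \qquad \text{and} \qquad s(1-\eps')k < (s+r-1)\Delta.
\end{align*}
Hence $(1-\eps')k < \theta_r(\beta)\Delta$, a contradiction.
\end{proof}

The examples for Statement (2) directly extend the linear examples of \cite{GaRaWaWo, Wd}, which are the case $s = 1$ below.

\begin{proof}[Proof of Theorem \ref{threshold}, Statement (2)]
Let $s$ attain the maximum in the definition of $\theta_r(\beta)$. Put $d = \min\{\lfloor \beta\Delta \rfloor, \lfloor (\Delta-1)/s \rfloor\}$ and $k = (s+r-1)d$. Then $k \ge \theta_r(\beta)\Delta - (s+r-1)$.

A \textit{block} consists of a set $X$ of $s+r-1$ vertices, $s$ color classes, and one \textit{special} edge contained in $X$. Each of the $s$ classes has $d$ edges through each vertex of $X$, and the other $r-1$ vertices of each such edge lie outside $X$ and in no other edge. Take $k$ disjoint blocks, each with its own $s$ classes, and let the $k$ special edges form one further class. This $r$-graph is linear and all of its classes have size $k$. Its maximum degree is $sd+1 \le \Delta$, and its class degree is $d \le \beta\Delta$.

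A full rainbow matching would use the special edge of some block. The $s$ classes of that block would then need distinct vertices among the $s-1$ remaining vertices of $X$, which is impossible.
\end{proof}

\section{Questions} \label{section-questions}

The matchings in Theorem \ref{threshold} leave a small fraction of every class uncovered. For independent transversals in graphs of small local degree, Zhang \cite{Zh} recently obtained exact decompositions at the asymptotically optimal part size. It is natural to ask for the same here.

\begin{ques}
In Theorem \ref{threshold}(1), suppose that every class has exactly $k$ edges. Can the edges of $G$ be partitioned into $k$ full rainbow matchings?
\end{ques}

We used the codegree hypothesis to ensure that the sunflowers have single vertices as centers. This makes the choice of cells a bipartite matching problem. With large codegrees it becomes a hypergraph matching problem, to which Section \ref{section-rounding} does not apply. Theorem \ref{abm} needs no such hypothesis, which suggests the following question. We do not know the answer even for fractional decompositions.

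\begin{ques}
Let $G$ be an arbitrary $r$-graph with maximum degree $\Delta$ whose classes have size $k \ge (r+o(1))\Delta$. Does $G$ have $(1-o(1))k$ pairwise edge-disjoint full rainbow matchings?
\end{ques}

Finally, our proof gives only a very slowly decaying error term, whereas the lower bound is within an additive constant of $\theta_r(\beta)\Delta$.

\begin{ques}
For fixed $r$ and $\beta$, do classes of size $\theta_r(\beta)\Delta + O(1)$ force a full rainbow matching in every linear $r$-graph with maximum degree $\Delta$ and class degree at most $\beta\Delta$?
\end{ques}

\end{document}
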